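\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Erg}{Erg}
\DeclareMathOperator{\supp}{supp}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\widehat H}
\newcommand{\sper}{\sigma_{\mathrm{per}}}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Spectrum of arbitrary weighted isometries]{Spectrum of arbitrary weighted isometries: reversible sets, attractors and eigenmeasures}
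\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A10, 47B37, 37A55}
\keywords{spectrum, one-sided invertibility, weighted composition operator, transfer operator, directed tree}

\begin{document}

\begin{abstract}
Let $T$ be a Hilbert space operator that implements a transfer operator on a commutative $C^*$-algebra $A\cong C(X)$, with underlying map $\varphi:X\to X$. We determine the spectrum, the left spectrum and the right spectrum of $aT$ for every $a\in A$. Bardadyn and Kwa\'sniewski studied the spectrum when $T$ is an isometry, the representation is nondegenerate, $\varphi$ is topologically free, and either $a$ is almost invertible or the transfer operator is of finite type. We remove all these assumptions, and we correct their description in the case of invertible weights.

Apart from a contribution of locally periodic orbits, gaps in the spectrum correspond to clopen sets on which the dynamics is reversible. Gaps in the right spectrum correspond to reversible attractors, and the left spectrum is given by the positive eigenmeasures of the weighted transfer operator. As an application we compute the spectrum of every bounded weighted shift on a directed tree.
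\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a classical weighted shift is a disk or an annulus \cite{Shields}. Over an invertible aperiodic dynamical system a weighted shift may have many spectral annuli, and they reflect a splitting of the phase space into invariant parts \cite{AL}. For irreversible dynamics the spectrum can split even though the phase space does not.

\begin{ex}\label{ex:intro}
Let $V=\{v_n:n\in\Z\}\sqcup\{u_n:n\geq1\}$ and put $\Phi(v_{n+1})=v_n$, $\Phi(u_{n+1})=u_n$, $\Phi(u_1)=v_0$. On $H=\ell^2(V)$ consider
\[
(Wh)(v)=w(v)h(\Phi(v)),\qquad w(v_n)=2,\quad w(u_n)=\tfrac12 .
\]
Then $W=aT$, where $(Th)(v)=|\Phi^{-1}(\Phi(v))|^{-1/2}h(\Phi(v))$ is an isometry and $a$ is an invertible element of $A=\ell^\infty(V)$. The operator $W$ is block triangular. Its diagonal blocks are twice the bilateral shift and half the unilateral shift. Their spectra are disjoint, so
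\[
\sigma(W)=\{|z|\leq\tfrac12\}\cup\{|z|=2\}.
\]
The only sets $E\subseteq V$ with $\Phi^{-1}(E)=E$ are $\emptyset$ and $V$. The gap comes from the path $\{v_n\}$, which $\Phi$ maps bijectively onto itself.
\end{ex}

We show that, apart from periodic orbits, this is the only way in which a gap can arise. We work in the framework of Bardadyn and Kwa\'sniewski \cite{BK}. Let $A=C(X)\subseteq\B(H)$ be a commutative $C^*$-algebra containing the identity operator, and let $T\in\B(H)$. The axioms are:
\begin{itemize}
\item[(A1)] $L(b):=T^*bT$ belongs to $A$ for all $b\in A$;
\item[(A2)] $Tb=(b\circ\varphi)T$ for all $b\in A$, where $\varphi:X\to X$ is continuous;
\item[(A3)] the closed linear span $\overline{ATH}$ equals $H$.
\end{itemize}
The main results of \cite{BK} on the spectrum, Theorems 7.1 and 7.2 there, assume that $T$ is an isometry, that all three axioms hold, and that $\varphi$ is topologically free (its periodic points have empty interior). The first also requires $a$ to be invertible or nearly so. The second requires $L$ to be of finite type, which forces $\varphi$ to be a local homeomorphism. We assume only (A1) and (A2). Three issues have to be dealt with.

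\textbf{1) Riesz projectors.} The proofs in \cite{BK} rest on Lemma 6.3(i) there, which asserts that Riesz projectors of $aT$ commute with $A$. The range of such a projector is indeed $A$-invariant, but its kernel need not be. Example \ref{ex:intro}, which is \cite[Example 6.2]{BK} with the zero weight replaced by $\frac12$, contradicts that lemma. It also satisfies the hypotheses of \cite[Theorem 7.1]{BK}, which predicts a disk. So that theorem is false as stated. (We use the numbering of the arXiv version.) Our proofs do not use Riesz projectors; we compute them afterwards.

\textbf{2) Branching.} For a general transfer operator we must single out the points near which the dynamics can be reversed. Put $\varrho(x):=(L^*\delta_{\varphi(x)})(\{x\})$ and fix $a\in A$. We call $x\in X$ \emph{regular} if $a(x)\neq0$, $\varrho(x)>0$, and $x$ has an open neighbourhood $U$ such that $\varphi|_U$ is injective and $C_0(U)H\subseteq\overline{ATH}$. The last inclusion is automatic under (A3). Let $R$ be the set of regular points.

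\textbf{3) Periodic points.} Without topological freeness the spectrum is not determined by $a$ and $L$: if $X$ is a point, then $T$ may be any unitary. The additional information is carried by the set
\[
P:=\{x\in X:\ \text{the orbit of $x$ lies in $R$, and $\varphi^N=\mathrm{id}$ near $x$ for some $N\geq1$}\}.
\]
For $x\in P$ of minimal period $p$, let $\Gamma_x$ be the set of $z\in\T$ such that $\omega(T^p)=z\prod_{i<p}\sqrt{\varrho(\varphi^ix)}$ for some state $\omega$ of $\B(H)$ with $\omega|_A=\delta_x$. Put
\[
\sigma_x:=\Big\{\lambda\in\C:\ \lambda^p\in\Gamma_x\cdot\prod_{i<p}(a\sqrt\varrho)(\varphi^ix)\Big\},\qquad
\sper:=\bigcup_{x\in P}\sigma_x,\qquad X':=X\setminus P.
\]
If $\varphi$ is topologically free, then $P$ and $\sper$ are empty and $X'=X$.

\textbf{Main results.} To a $\varphi$-invariant probability measure $\mu$ we attach the exponent
\begin{equation}\label{eq:chi}
\chi(\mu):=\int_X\ln|a|\,d\mu-\tfrac12D(\mu\|L^*\mu)\in[-\infty,\infty),
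\end{equation}
where $D(\mu\|\nu)=\int\ln\frac{d\mu}{d\nu}\,d\mu$ if $\mu\ll\nu$, and $D(\mu\|\nu)=+\infty$ otherwise.

\begin{defn}\label{def:reversible}
A compact, possibly empty, set $Y\subseteq R\cap X'$ is \emph{reversible} if $\varphi$ maps it bijectively onto itself. It is an \emph{attractor} if it has a neighbourhood $\Omega$ in $X'$ such that every neighbourhood of $Y$ in $X'$ contains $\varphi^k(\Omega)$ for all large $k$. It \emph{separates} a number $t>0$ if every ergodic measure $\mu$ carried by $X'$ satisfies
\[
\chi(\mu)>\ln t\quad\text{when }\mu(Y)=1,\qquad\qquad \chi(\mu)<\ln t\quad\text{when }\mu(Y)=0.
\]
\end{defn}

\begin{thm}\label{thm:main}
Assume \textup{(A1)} and \textup{(A2)}. Let $a\in A$ and $\lambda\neq0$, and put $M(b):=L(|a|^2b)$.
\begin{enumerate}
\item $aT-\lambda$ is invertible if and only if $\lambda\notin\sper$ and $|\lambda|$ is separated by a reversible set that is open in $X'$.
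\item $aT-\lambda$ is right invertible if and only if $\lambda\notin\sper$ and $|\lambda|$ is separated by a reversible attractor.
\item $aT-\lambda$ fails to be left invertible if and only if either $M^*\eta=|\lambda|^2\eta$ for a probability measure $\eta$ carried by $X'$, or $\lambda\in\sigma_x$ for some $x\in P$ with $\sup_n|\lambda|^{-2n}(M^n1)(x)<\infty$.
\end{enumerate}
\end{thm}

The case $\lambda=0$ is Corollary \ref{cor:zero}. Part (i) implies that $\sigma(aT)$ is the union of $\sper$, at most one disk, and a family of annuli, whose radii are given by variational formulas (Theorem \ref{thm:annuli}). This contains the description of the spectrum in \cite[Theorem 7.2]{BK} and gives the correct form of \cite[Theorem 7.1]{BK}. One-sided spectra are not treated in \cite{BK}. We obtain the Fredholm spectra under (A3) when $A\cap\K(H)=\{0\}$ (Corollary \ref{cor:ess}), but we do not describe them in general.

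Let us place this among related results. The spectrum of weighted composition operators on $C(K)$, with periodic points allowed, was described by Kitover \cite{Kitover}. The splitting of the spectrum into a periodic and a rotation invariant part is a familiar theme for disjointness preserving operators \cite{AH,AAK}. Kitover and Orhon \cite{KO} describe the essential spectra of such operators when the adjoint also preserves disjointness, which excludes the branching that concerns us. One-sided invertibility over Morse--Smale maps was characterised by Antonevich and Makowska \cite{AM}. The paper \cite{Bar} treats the full shift on $L^p$-spaces; we consider only Hilbert spaces.

Several of our tools are borrowed. Building approximate eigenvectors along orbits goes back to Mather and Ma\~n\'e, see \cite{CL}. Wandering vectors come from the Wold decomposition of Muhly and Solel \cite{MS}, and regular points appear for countable-to-one maps in \cite{BKL}. Section \ref{sec:radius} adapts an argument of Donsker and Varadhan \cite{DV1,DV2}.

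Section \ref{sec:prelim} fixes notation. Section \ref{sec:shifts} analyses regular and periodic points, and Section \ref{sec:radius} relates $\chi$ to growth rates. Parts (iii) and (ii) of Theorem \ref{thm:main} are proved in Section \ref{sec:onesided}. Part (i) and the applications are in Section \ref{sec:spectrum}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Transfer operators}
From now on (A1) and (A2) hold, $a\in A$ is fixed, and $W:=aT$. The space $X$ need not be metrizable, and all measures are regular Borel measures. For compact $Z\subseteq X$ we write $\Inv(Z)$ for the set of $\varphi$-invariant probability measures carried by $Z$. Its extreme points, the ergodic measures, form the set $\Erg(Z)$. An ergodic measure gives mass $0$ or $1$ to each Borel set $E$ with $\varphi(E)\subseteq E$. We put $\ln0=-\infty$, and the maximum of $\chi$ over an empty set is $-\infty$.

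The map $M(b)=W^*bW$ is positive and $M((b\circ\varphi)c)=bM(c)$. Hence
\[
Mb(y)=\int b\,d\nu_y,
\]
where $\nu_y$ is a finite measure carried by $\varphi^{-1}(y)$. The same holds for $L$. This formula extends $M$ to bounded Borel functions $b$. The function $Mb$ is Borel and $\int Mb\,d\eta=\int b\,d(M^*\eta)$ for every measure $\eta$. Indeed, for indicators of open sets this follows by approximation from below by continuous functions, and the general case follows by the monotone class theorem. Put
\[
m_n:=M^n1=W^{*n}W^n,\qquad \kappa(x):=\nu_{\varphi(x)}(\{x\})=|a(x)|^2\varrho(x),\qquad \kappa_n(x):=\prod_{i<n}\kappa(\varphi^ix).
\]
Writing $\one_x$ for the indicator of $\{x\}$, we have
\begin{equation}\label{eq:atoms}
M^k\one_x=\kappa_k(x)\one_{\varphi^k(x)},\qquad m_{n+k}(\varphi^kx)\geq\kappa_k(x)\,m_n(x).
\end{equation}

\subsection{The universal representation}
Let $\mathcal C:=C^*(A,W)$ act on the space $\HH$ of its universal representation. Every state of $\mathcal C$ is then a vector state. An operator $S$ is left invertible, or equivalently bounded below, if and only if $S^*S$ is invertible. So the one-sided spectra of $W$ are the same on $H$ and on $\HH$.

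Bounded Borel functions on $X$ act on $\HH$ as elements of $A''$, through the spectral measure of $A$. For $\xi\in\HH$ put $\eta_\xi(E):=\|\one_E\xi\|^2$. Then $\eta_{W\xi}=M^*\eta_\xi$. Therefore, for all bounded Borel $b$,
\begin{equation}\label{eq:borel}
W^*bW=Mb,\qquad Wb=(b\circ\varphi)W.
\end{equation}
The second identity follows from the first by expanding $S^*S$ for $S=Wb-(b\circ\varphi)W$. In particular, $W$ maps $\one_E\HH$ into $\one_{\varphi^{-1}(E)}\HH$, and $W^*$ maps $\one_E\HH$ into $\one_F\HH$ whenever $\varphi(E)\subseteq F$. The states of $\mathcal C$ extending $\delta_x$ are exactly those given by unit vectors in $\one_x\HH$.

\section{Abstract weighted shift operators}\label{sec:shifts}

\subsection{Regular points}
For open $U\subseteq X$ let $H_U$ be the closed span of $C_0(U)H$.

\begin{lem}\label{lem:regular}
\begin{enumerate}
\item The set $R$ is open, $\kappa$ is continuous on $R$, and $\varphi|_R$ is an open map.
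\item If $K\subseteq R$ is compact and $\varphi|_K$ is injective, then $\one_KWW^*\one_K=\kappa\one_K$ on $\HH$.
\item If $W^*$ is bounded below on $H_U$, then $U\subseteq R$ and $\varphi|_U$ is injective.
\item If $x\notin R$, there is a unit vector $\xi\in\one_x\HH$ with $W^*\xi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). If $\varphi$ is injective on an open set $U$ and $v\in C_c(U)$, then
\begin{equation}\label{eq:local}
L(v)\circ\varphi=\varrho v\quad\text{on }U.
\end{equation}
So $\varrho$ is continuous on $U$, and the first two claims follow. If $x\in R$, $v\geq0$ and $v(x)>0$, then $\{Mv>0\}$ is an open neighbourhood of $\varphi(x)$ contained in $\varphi(\supp v)$. This gives the third claim.

(ii). By local injectivity, the set of pairs $z\neq z'$ with $\varphi(z)=\varphi(z')$ is closed in $R\times R$. It misses $K\times K$, so $\varphi$ is injective on some open $U$ with $K\subseteq U\subseteq R$. Let $u\in C_c(U)$ and $b\in A$. By \eqref{eq:local},
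\[
uWW^*\bar u\,bT=ua\,\big(L(\bar a\bar ub)\circ\varphi\big)\,T=\kappa|u|^2\,bT .
\]
Thus the self-adjoint operator $uWW^*\bar u-\kappa|u|^2$ vanishes on $\overline{ATH}$. Its range lies in $H_U$, which is contained in $\overline{ATH}$ by a partition of unity argument. Hence
\begin{equation}\label{eq:covariance}
uWW^*\bar u=\kappa|u|^2 .
\end{equation}
Now take $u=1$ on $K$ and multiply by $\one_K$ in $\HH$.

(iii). Let $\|W^*h\|\geq\varepsilon\|h\|$ on $H_U$. The space $(ATH)^\perp$ is $A$-invariant and lies in $\ker W^*$. So $C_0(U)$ annihilates it, which means that $H_U\subseteq\overline{ATH}$. Moreover,
\begin{equation}\label{eq:below}
\varepsilon^2\|f\|^2\leq\|W^*f\|^2=\|M|f|^2\|,\qquad f\in C_0(U).
\end{equation}
Let $z\in U$, and let $v\geq0$ be continuous and equal to $1$ near $z$. Apply \eqref{eq:below} to functions $0\leq f\leq1$ with $f(z)=1$ whose supports shrink to $z$. Eventually $Mf^2\leq Mv$, and $Mf^2$ vanishes off $\varphi(\supp f)$. Hence $Mv(\varphi(z))\geq\varepsilon^2$. Taking the infimum over $v$ gives $\kappa(z)\geq\varepsilon^2$.

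Suppose that $z\neq z'$ in $U$ have the same image. Choose nonnegative $u,v\in C_0(U)$ with disjoint supports and $u(z)=v(z')=1$. Put $f:=u\,(Mv\circ\varphi)-v\,(Mu\circ\varphi)\in C_0(U)$. Then $W^*fW=Mf=0$. As $W^*$ is injective on $H_U$, we get $fW=0$, and so $f=0$ by \eqref{eq:below}. But $f(z)=Mv(\varphi(z'))\geq\kappa(z')>0$, a contradiction.

(iv). By (iii), for each open neighbourhood $U$ of $x$ and each $\varepsilon>0$ there is a unit vector $h\in H_U$ with $\|W^*h\|<\varepsilon$. A weak$^*$ cluster point $\omega$ of the corresponding vector states extends $\delta_x$ and satisfies $\omega(WW^*)=0$.
\end{proof}

By (i), the set $P$ is open and $\varphi(P)=P$. Hence $X'$ is compact and $\varphi^{-1}(X')\subseteq X'$.

Let $Y\subseteq R$ be a compact set that $\varphi$ maps bijectively onto itself, for instance a reversible set or an orbit in $P$. Then $\one_Y\HH$ is $W^*$-invariant, and we put $W_Y:=\one_YW=\one_YW\one_Y$. By (ii), \eqref{eq:borel} and induction,
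\begin{equation}\label{eq:WY}
W_Y^nW_Y^{*n}=\kappa_n\one_Y,\qquad W_Y^{*n}W_Y^n=\big(\kappa_n\circ(\varphi|_Y)^{-n}\big)\one_Y .
\end{equation}
In particular, $W_Y$ is invertible on $\one_Y\HH$.

\begin{cor}\label{cor:zero}
The operator $W$ is left invertible if and only if $M1>0$ on $X$. It is right invertible if and only if $R=X$ and $\varphi$ is injective. It is invertible if and only if $X'$ is reversible.
\end{cor}

\begin{proof}
The first claim holds because $W^*W=M1$. The second is Lemma \ref{lem:regular}(ii) and (iii) for $K=U=X$. When $R=X$, we have $M1>0$ if and only if $\varphi$ is onto. As $\varphi$ permutes $P\subseteq R$, the third claim follows.
\end{proof}

\subsection{Periodic orbits}

\begin{lem}\label{lem:orbit}
Let $O$ be the orbit of $x\in P$. The spectrum of $W_O$ on $\one_O\HH$ is $\sigma_x$. If $\lambda\in\sigma_x$, then $\lambda$ is an eigenvalue of $W_O$ and $\bar\lambda$ is an eigenvalue of $W_O^*$.
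\end{lem}

\begin{proof}
Let $p=|O|$. The operator $W_O$ permutes the spaces $\one_y\HH$, $y\in O$, cyclically. So $W_O^p$ is a direct sum of operators similar to its restriction $V$ to $\one_x\HH$. By \eqref{eq:WY}, $V$ is $\kappa_p(x)^{1/2}$ times a unitary. Its numerical range is the compact set $\{\omega(W^p):\omega|_A=\delta_x\}$. Since $W^p=\prod_{i<p}(a\circ\varphi^i)\,T^p$, we have $\lambda\in\sigma_x$ if and only if $\lambda^p$ lies in this set and $|\lambda|^{2p}=\kappa_p(x)$. This shows that $\sigma(W_O)\subseteq\sigma_x$.

Conversely, let $\lambda\in\sigma_x$. By the equality case of the Cauchy--Schwarz inequality, there is a unit vector $\xi\in\one_x\HH$ with $V\xi=\lambda^p\xi$ and $V^*\xi=\bar\lambda^p\xi$. The required eigenvectors are $\sum_{j<p}\lambda^{-j}W_O^j\xi$ and $\sum_{j<p}\bar\lambda^{-j}W_O^{*j}\xi$.
\end{proof}

\begin{lem}\label{lem:pure}
Let $S$ be $W-\lambda$ or $W^*-\bar\lambda$. If $S$ is not bounded below, there is a unit vector $f\in\HH$ with $Sf=0$ and $\one_Pf=\one_Of$, where $O$ is empty or a single orbit in $P$.
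\end{lem}

\begin{proof}
The states vanishing on $S^*S$ form a nonempty closed face, so one of them is pure. Let $f$ be its vector. Then $\mathcal C$ acts irreducibly on $\overline{\mathcal Cf}$.

Suppose that $x,x'\in P\cap\supp\eta_f$ lie on different orbits. Choose $N$ and open neighbourhoods $U\ni x$, $U'\ni x'$ such that $\varphi^N=\mathrm{id}$ on both and $U\cap\varphi^j(U')=\emptyset$ for $0\leq j<N$. The open set $E:=\bigcup_{n\geq0}\varphi^{-n}(U)$ contains $U$, misses $U'$, and satisfies $\varphi^{-1}(E)=E$. By \eqref{eq:borel}, $\one_E\in\mathcal C''\cap\mathcal C'$. Hence $\eta_f(E)\in\{0,1\}$, which contradicts $\eta_f(U)>0$ and $\eta_f(U')>0$.
\end{proof}

\subsection{Wandering vectors}
A unit vector $\xi\in\HH$ is \emph{wandering} if $\langle bW^n\xi,\xi\rangle=0$ for all $b\in A$ and $n\geq1$. Put $K_n(\xi):=\overline{AW^n\xi}$ for $n\geq0$. These spaces reduce $A$, so they are invariant under bounded Borel functions. By \eqref{eq:borel},
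\[
WK_n(\xi)\subseteq K_{n+1}(\xi),\qquad W^*K_{n+1}(\xi)\subseteq K_n(\xi).
\]
For wandering $\xi$ they are pairwise orthogonal, because $\langle bW^{k+n}\xi,cW^k\xi\rangle=\langle M^k(\bar cb)W^n\xi,\xi\rangle$. The next lemma will replace the gauge action used in \cite{BK}.

\begin{lem}\label{lem:wandering}
Every probability measure carried by $X'$ equals $\eta_\xi$ for some wandering vector $\xi$.
\end{lem}

\begin{proof}
The states vanishing on all $bW^n$, $n\geq1$, form a compact convex set, and so do their restrictions to $A$. It therefore suffices to treat $\delta_x$ for $x\in X'$. A unit vector $\xi\in\one_x\HH$ is wandering as soon as $\langle W^n\xi,\xi\rangle=0$ for all $n\geq1$.

Suppose first that no iterate $\varphi^N$, $N\geq1$, is the identity near $x$. For every $N$, each neighbourhood of $x$ contains a point $y$ with $\varphi^{N!}(y)\neq y$. Then $y\notin\varphi^{-n}(y)$ for $1\leq n\leq N$, so every state extending $\delta_y$ vanishes on $W,\dots,W^N$. A cluster point of such states, as $y\to x$ and $N\to\infty$, has the required property.

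Otherwise, since $x\notin P$, there is a least $k\geq0$ with $y:=\varphi^k(x)\notin R$. Then $\kappa_k(x)>0$. The vector $\xi_y\in\one_y\HH$ given by Lemma \ref{lem:regular}(iv) is wandering. By \eqref{eq:atoms},
\begin{equation}\label{eq:xi}
\xi:=\kappa_k(x)^{-1/2}\,\one_xW^k\xi_y
\end{equation}
is a unit vector in $\one_x\HH\cap K_k(\xi_y)$. It is wandering because $W^n\xi\in K_{k+n}(\xi_y)$.
\end{proof}

\section{Spectral radius}\label{sec:radius}

We need a variational principle for parts of $X$ that are invariant only under taking preimages. Call a compact set $Z$ \emph{absorbing} if $\nu_y$ is carried by $Z$ for every $y\in Z$. If $\varphi^{-1}(E)\subseteq E$, then $\overline E$ is absorbing. Indeed, if $b\in A$ vanishes on $E$, then $Mb$ vanishes on $E$ and hence on $\overline E$.

\begin{prop}\label{prop:variational}
\begin{enumerate}
\item The function $\chi$ is affine and upper semicontinuous on $\Inv(X)$.
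\item For $\mu\in\Inv(X)$ and $n\geq1$ we have $\chi(\mu)\leq\frac1{2n}\ln\max_{\supp\mu}m_n$.
\item If $Z\neq\emptyset$ is absorbing, then $\lim_n\frac1{2n}\ln\max_Zm_n=\max_{\mu\in\Erg(Z)}\chi(\mu)$.
\item If $Y\neq\emptyset$ is reversible, then $\chi(\mu)=\int\ln(|a|\sqrt\varrho)\,d\mu$ for $\mu\in\Inv(Y)$, and $\lim_n\frac1{2n}\ln\min_Y\kappa_n=\min_{\mu\in\Erg(Y)}\chi(\mu)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $M^*\mu=|a|^2L^*\mu$, we have $2\chi(\mu)=-D(\mu\|M^*\mu)$. Below, $u$ ranges over strictly positive continuous functions. We use the standard formula
\[
-D(\mu\|\nu)=\inf_u\Big(\int u\,d\nu-1-\int\ln u\,d\mu\Big),
\]
valid for a probability measure $\mu$ and a finite measure $\nu$, cf.\ \cite{DV1}. Put $J(\mu):=\inf_u\int\ln(Mu/u)\,d\mu$. We claim that
\begin{equation}\label{eq:J}
J(\mu)=2\chi(\mu)\ \text{ if $\mu$ is invariant},\qquad J(\mu)=-\infty\ \text{ otherwise}.
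\end{equation}
For $u=e^{b\circ\varphi}$ with $b$ real we have $\ln(Mu/u)=\ln m_1+b-b\circ\varphi$. This proves the second statement. Let $\mu$ be invariant. The inequality $\ln Mu\leq Mu-1$ gives $J(\mu)\leq2\chi(\mu)$. Conversely, for $\delta>0$ the function $u':=u/((Mu+\delta)\circ\varphi)$ satisfies $Mu'\leq1$. Hence
\[
2\chi(\mu)\leq-\int\ln u'\,d\mu=\int\ln\frac{Mu+\delta}{u}\,d\mu .
\]
Letting $\delta\to0$ proves \eqref{eq:J}.

(i). Upper semicontinuity follows from the formula for $D$. Let $\mu$ be a proper convex combination of invariant measures $\mu_1,\mu_2$, and write $\mu_i=f_i\mu$. Invariance gives $\int(f_i\circ\varphi)f_i\,d\mu=\int f_i^2\,d\mu=\int(f_i\circ\varphi)^2\,d\mu$. So $f_i\circ\varphi=f_i$ $\mu$-almost everywhere. Also $M^*\mu_i=(f_i\circ\varphi)M^*\mu$. If $\mu=g\,M^*\mu$, it follows that $\mu_i=g\,M^*\mu_i$ with the same density $g$, and so $\chi$ is affine along the combination. If $\mu\not\ll M^*\mu$, then $\mu_i\not\ll M^*\mu_i$ for some $i$, and both sides are $-\infty$.

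(ii). Let $s>0$ satisfy $m_n\leq s^n$ on $\supp\mu$, and put $u:=\sum_{j<n}s^{-j}m_j$. Then $Mu=s(u-1+s^{-n}m_n)\leq su$ on $\supp\mu$. So $J(\mu)\leq\ln s$.

(iii). The limit exists by submultiplicativity, and the inequality $\geq$ follows from (ii). Let $\mathcal G$ be the set of $g\in C(Z,\R)$ such that $Mu\leq e^gu$ on $Z$ for some $u$. It is convex by H\"older's inequality. As $Z$ is absorbing, each $g\in\mathcal G$ gives $\max_Zm_n=O(e^{n\max g})$. By the minimax theorem and monotone convergence,
\[
\inf_{g\in\mathcal G}\max_Zg=\max_\mu\inf_{g\in\mathcal G}\int g\,d\mu=\max_\mu J(\mu),
\]
where $\mu$ ranges over probability measures on $Z$. Now apply \eqref{eq:J}. By (i), the maximum of $\chi$ over $\Inv(Z)$ is attained at an extreme point whenever $\Inv(Z)\neq\emptyset$.

(iv). For $\mu\in\Inv(Y)$ the restriction of $M^*\mu$ to $Y$ is $\kappa\mu$. So $2\chi(\mu)=\int\ln\kappa\,d\mu$. The last formula is the usual description of the minimal Birkhoff averages of the continuous function $\ln\kappa|_Y$.
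\end{proof}

\begin{rem}
For $Z=X$ we get $\ln r(aT)=\max\chi$. When $T$ is an isometry, the variational principle of Antonevich, Bakhtin and Lebedev \cite{ABL} has the $t$-entropy $\tau_L(\mu)$ in place of $-D(\mu\|L^*\mu)$. The two functionals coincide by Legendre duality, as in the proof of \cite[Corollary 4.9]{BK}. The relation between $t$-entropy and Kullback--Leibler divergence was found by Bakhtin and Lebedev \cite{BL}. For expanding open maps, \cite[Corollary 4.9]{BK} gives $\chi(\mu)=\int\ln(|a|\sqrt\varrho)\,d\mu+\frac12h_\varphi(\mu)$.
\end{rem}

\section{When $aT-\lambda$ is one-sided invertible}\label{sec:onesided}

Replacing $a$ by $a/t$ does not change $R$, $P$ or the reversible sets, and it lowers $\chi$ by $\ln t$. So in proving Theorem \ref{thm:main} we may and do assume that $|\lambda|=1$.

\subsection{Left invertibility}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(iii)}]
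Suppose that $W-\lambda$ is not bounded below, and take $f$ and $O$ from Lemma \ref{lem:pure}. Then $M^*\eta_f=\eta_f$. If $\one_Pf=0$, then $\eta_f$ is carried by $X'$. Otherwise $\eta_f(\{x\})>0$ for some $x\in O$. We have $W_O\one_Of=\one_OWf=\lambda\one_Of$, so $\lambda\in\sigma_x$. Moreover, $m_n(x)\,\eta_f(\{x\})\leq\int m_n\,d\eta_f=1$ for all $n$.

Conversely, let $\eta=M^*\eta$ be a probability measure carried by $X'$. Choose a wandering $\xi$ with $\eta_\xi=\eta$. The vectors $W^n\xi$ are orthonormal, because $\|W^n\xi\|^2=\int m_n\,d\eta=1$. So $f_N:=\sum_{n<N}\lambda^{-n}W^n\xi$ satisfies $\|f_N\|^2=N$ and $\|(W-\lambda)f_N\|^2=2$.

Finally, let $x\in P$, $\lambda\in\sigma_x$ and $\sup_nm_n(x)<\infty$. By \eqref{eq:atoms}, the functions $m_n$ are uniformly bounded on the orbit $O$ of $x$. Lemma \ref{lem:orbit} gives a nonzero $f\in\one_O\HH$ with $Wf=\lambda f+g$, where $g\in\one_E\HH$ and $E:=\varphi^{-1}(O)\setminus O$. Then
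\[
\lambda^{-n}W^nf=f+\sum_{j<n}\lambda^{-j-1}W^jg .
\]
The summands are orthogonal, since the sets $O,E,\varphi^{-1}(E),\dots$ are disjoint. The left side is bounded. So it converges, and the limit is a nonzero vector in $\ker(W-\lambda)$.
\end{proof}

\subsection{Right invertibility}
We start with an estimate by exponential weights, in the manner of Combes and Thomas \cite{CoT}.

\begin{lem}\label{lem:hardy}
Let $S$ be a Hilbert space operator and $|\zeta|=1$, and suppose that $\|(S-\zeta)f\|\geq\varepsilon\|f\|$ for all $f$, where $\varepsilon>0$. Put $\theta:=(1+\varepsilon/2)^{-1}$ and $C:=1+2/(\varepsilon\theta)$. If $g,Sg,\dots,S^Ng$ are pairwise orthogonal, then
\[
\|S^ng\|\leq C\theta^n\|g\|+C\theta^{N-n}\|S^Ng\|,\qquad 0\leq n\leq N.
\]
\end{lem}

\begin{proof}
We may assume that $n<N$. Put $d_j:=\|S^jg\|$ and $c_j:=\theta^{|j-n|}$. Applying the hypothesis to $f=\sum_{j<N}c_j\zeta^{-j}S^jg$ gives
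\[
\varepsilon^2\sum_{j<N}c_j^2d_j^2\leq c_0^2d_0^2+c_{N-1}^2d_N^2+\sum_{0<j<N}(c_{j-1}-c_j)^2d_j^2 .
\]
Since $|c_{j-1}-c_j|\leq\frac\varepsilon2c_j$, we obtain $\frac34\varepsilon^2d_n^2\leq\theta^{2n}d_0^2+\theta^{2(N-1-n)}d_N^2$.
\end{proof}

For $t>0$ put
\begin{equation}\label{eq:Yt}
Y_t:=\{x\in X':\ t^{-2n}m_n(x)\not\to0\}.
\end{equation}
The next proposition contains the necessity in Theorem \ref{thm:main}(ii).

\begin{prop}\label{prop:necessity}
Let $|\lambda|=1$ and $\|(W^*-\bar\lambda)f\|\geq\varepsilon\|f\|$ on $\HH$. Take $C,\theta$ from Lemma \ref{lem:hardy} and put
\[
\Omega:=\{x\in X':\ m_n(x)>4C^2\theta^{2n}\text{ for some }n\}.
\]
Then $\lambda\notin\sper$, and $Y:=Y_1\subseteq\Omega$ is a reversible attractor that separates $1$.
\end{prop}

\begin{proof}
An eigenvector of $W_O^*$ is an eigenvector of $W^*$, so $\lambda\notin\sper$ by Lemma \ref{lem:orbit}. The set $\Omega$ is open in $X'$ and contains $Y$. Put $c:=1/(4C^2)$.

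1) \emph{Basic estimates.} Call $y\in X'$ a \emph{root} if $y\notin R$ or $\varphi(y)\in P$. For each $y\in X'$ fix a wandering vector $\xi_y\in\one_y\HH$, with $W^*\xi_y=0$ if $y\notin R$. Let $g\in K_N(\xi_y)$ and $0\leq n\leq N$. The vectors $W^{*j}g\in K_{N-j}(\xi_y)$, $0\leq j\leq N$, are orthogonal. So Lemma \ref{lem:hardy} gives
\begin{equation}\label{eq:E}
\|W^{*n}g\|\leq C\theta^n\|g\|+C\theta^{N-n}\|W^{*N}g\| .
\end{equation}
We claim that
\begin{equation}\label{eq:Eroot}
\|W^{*n}g\|\leq C\theta^n\|g\|\qquad\text{if $y$ is a root.}
\end{equation}
If $y\notin R$, then $W^{*(N+1)}g=0$, because $K_0(\xi_y)=\C\xi_y$. So the lemma applies with $N+1$ in place of $N$.

If $\varphi(y)\in P$, let $O$ be the orbit of $\varphi(y)$, and let $S$ be the compression of $W^*$ to $(\one_O\HH)^\perp$. By Lemma \ref{lem:orbit}, $W^*-\bar\lambda$ maps $\one_O\HH$ onto itself. So for $f\perp\one_O\HH$ there is $f'\in\one_O\HH$ with $(W^*-\bar\lambda)f'=-\one_OW^*f$. Then
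\[
\|(S-\bar\lambda)f\|=\|(W^*-\bar\lambda)(f+f')\|\geq\varepsilon\|f\| .
\]
All the spaces $K_j(\xi_y)$ lie in $\one_{X'}\HH$. Thus $S=W^*$ on $K_j(\xi_y)$ for $j\geq1$, while $S\xi_y=0$. The lemma applied to $S$ and $N+1$ gives \eqref{eq:Eroot}.

We shall test these estimates on the following vectors. Let $x\in X'$ and $k\geq0$ be such that $y=\varphi^k(x)\in X'$ and $\kappa_k(x)>0$. Define $\xi\in K_k(\xi_y)$ by \eqref{eq:xi}. By \eqref{eq:atoms} and \eqref{eq:borel},
\begin{equation}\label{eq:test}
\|W^{*i}\xi\|^2=\kappa_i(x)\quad(0\leq i\leq k),\qquad \|W^n\xi\|^2=m_n(x),\qquad W^{*n}W^n\xi=m_n(x)\xi .
\end{equation}

2) \emph{If $x\in\Omega$, then its orbit lies in $R\cap X'$, and}
\begin{equation}\label{eq:expand}
\kappa_k(x)\geq c\,\theta^{-2k}\qquad\text{for all }k\geq0.
\end{equation}
Choose $n$ with $m_n(x)^{1/2}>2C\theta^n$. Suppose that $y=\varphi^k(x)$ is the first root on the orbit of $x$. Then $y\in X'$ and $\kappa_k(x)>0$. Applying \eqref{eq:Eroot} to $g=W^n\xi$ gives $m_n(x)\leq C\theta^nm_n(x)^{1/2}$, a contradiction. So the orbit contains no root, and \eqref{eq:test} is available for every $k$. Now \eqref{eq:E}, with $g=W^n\xi$ and $N=n+k$, reads
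\[
m_n(x)\leq C\theta^nm_n(x)^{1/2}+C\theta^km_n(x)\kappa_k(x)^{1/2}.
\]
The first term on the right is less than $m_n(x)/2$, and \eqref{eq:expand} follows.

3) \emph{There is $k_0$ such that $\varphi^k(\Omega)\subseteq F_{k-k_0}$ for $k\geq k_0$, where}
\[
F_l:=\{z\in X':\ m_j(z)\geq c\,\theta^{-2j}\text{ for }0\leq j\leq l\}.
\]
Let $x\in\Omega$ and $0\leq j\leq k$. By \eqref{eq:E} with $g=\xi$, $N=k$ and $n=k-j$,
\[
\kappa_{k-j}(x)^{1/2}\leq C\theta^{k-j}+C\theta^j\kappa_k(x)^{1/2}.
\]
By \eqref{eq:expand}, there is $k_0$, depending only on $\varepsilon$, such that $C\theta^{k-j}$ is at most half of the left side whenever $k-j\geq k_0$. In that case \eqref{eq:atoms} gives
\[
m_j(\varphi^kx)\geq\kappa_j(\varphi^{k-j}x)=\kappa_k(x)/\kappa_{k-j}(x)\geq c\,\theta^{-2j}.
\]

4) \emph{We have $\varphi(Y)=Y=\bigcap_lF_l$.} Step 2) and \eqref{eq:atoms} give $\varphi(Y)\subseteq Y$. Let $y\in Y$. By \eqref{eq:expand}, each point of $E:=\varphi^{-1}(y)\cap\Omega$ has $\nu_y$-mass at least $c$. So $E$ is finite. The other preimages of $y$ lie in $X'\setminus\Omega$, and therefore
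\[
m_{n+1}(y)=\int m_n\,d\nu_y\leq\sum_{x\in E}\kappa(x)m_n(x)+4C^2\theta^{2n}m_1(y).
\]
Hence some $x\in E$ belongs to $Y$. Thus $\varphi(Y)=Y$. Step 3) now gives $Y=\varphi^k(Y)\subseteq F_{k-k_0}$ for all $k\geq k_0$. The inclusion $\bigcap_lF_l\subseteq Y$ is clear.

In particular, $Y$ is a compact subset of $R\cap X'$. The sets $F_l$ are compact and decreasing, so every neighbourhood of $Y$ in $X'$ contains one of them. By Step 3) it contains $\varphi^k(\Omega)$ for all large $k$.

5) \emph{The map $\varphi|_Y$ is injective.} Suppose that distinct points $x,x'\in Y$ have the same image $y$. Put
\[
h:=\Big(\frac{\one_x}{\kappa(x)}-\frac{\one_{x'}}{\kappa(x')}\Big)W\xi_y,\qquad
g_n:=W^n\Big(\frac{\one_x}{m_n(x)}+\frac{\one_{x'}}{m_n(x')}\Big)h\in K_{n+1}(\xi_y).
\]
Then $h\neq0$, $W^*h=0$ and $W^{*n}g_n=h$. Also $\|g_n\|\to0$, since $m_n\to\infty$ on $Y$ by Step 4). But \eqref{eq:E} with $N=n+1$ gives $\|h\|\leq C\theta^n\|g_n\|$, a contradiction. So $Y$ is a reversible attractor.

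6) \emph{The set $Y$ separates $1$.} If $\mu\in\Erg(Y)$, then $\chi(\mu)=\frac1{2k}\int\ln\kappa_k\,d\mu$ for every $k\geq1$. So $\chi(\mu)\geq-\ln\theta>0$ by \eqref{eq:expand}. Now let $\mu\in\Erg(X')$ and $\mu(Y)=0$. By invariance and Step 3), $\mu(\Omega)\leq\mu(F_l)$ for every $l$, so $\mu(\Omega)=0$. Thus $m_n\leq4C^2\theta^{2n}$ on $\supp\mu$. Proposition \ref{prop:variational}(ii) gives $\chi(\mu)\leq\ln\theta<0$.
\end{proof}

The converse completes the proof of Theorem \ref{thm:main}(ii).

\begin{prop}\label{prop:sufficiency}
If a reversible attractor $Y$ separates $t$, then $Y=Y_t$, and $W-\lambda$ is right invertible for all $\lambda\notin\sper$ with $|\lambda|=t$.
\end{prop}

\begin{proof}
We may take $t=1$. If $Y\neq\emptyset$, then by \eqref{eq:atoms} and Proposition \ref{prop:variational}(iv),
\begin{equation}\label{eq:growth}
\min_Ym_n\geq\min_Y\kappa_n\longrightarrow\infty .
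\end{equation}
Let $x\in X'\setminus Y$, and let $\Omega$ be a relatively open neighbourhood of $Y$ as in Definition \ref{def:reversible}. There is $k_0$ such that $x\notin\varphi^k(\Omega)$ for $k\geq k_0$. The closure $Z$ of $\bigcup_{k\geq k_0}\varphi^{-k}(x)$ is absorbing and lies in $X'\setminus\Omega$. If $Z$ is empty, then $m_n(x)=0$ for $n\geq k_0$. Otherwise Proposition \ref{prop:variational}(iii) and the separation condition give
\[
m_{n+k_0}(x)\leq m_{k_0}(x)\max_Zm_n\longrightarrow0 .
\]
Hence $Y=Y_1$.

Suppose that $W^*-\bar\lambda$ is not bounded below, and take $f$ and $O$ from Lemma \ref{lem:pure}. For $\delta>0$ the Borel sets $E_n:=\{x\in X'\setminus Y:\ m_k(x)\leq\delta^2\text{ for all }k\geq n\}$ increase to $X'\setminus Y$. Moreover,
\[
\|\one_{E_n}f\|=\|\one_{E_n}W^{*n}f\|\leq\|W^n\one_{E_n}\|\leq\delta .
\]
Thus $\one_{X'\setminus Y}f=0$, that is, $f=\one_Yf+\one_Of$. The two summands lie in orthogonal $W^*$-invariant subspaces, so each is annihilated by $W^*-\bar\lambda$. The first is zero by \eqref{eq:WY} and \eqref{eq:growth}. The second is zero by Lemma \ref{lem:orbit}. This contradicts $\|f\|=1$.
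\end{proof}

\section{The spectrum}\label{sec:spectrum}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
Let $|\lambda|=1$, and suppose that $W-\lambda$ is invertible. Apply Proposition \ref{prop:necessity} with $\varepsilon=\|(W-\lambda)^{-1}\|^{-1}$. It remains to show that $Y=Y_1$ is open in $X'$. Let $x\in X'\setminus Y$, and let $\xi\in\one_x\HH$ be wandering. Lemma \ref{lem:hardy} for $S=W$ and $g=\xi$ gives
\[
m_n(x)^{1/2}\leq C\theta^n+C\theta^{N-n}m_N(x)^{1/2},\qquad N\geq n.
\]
Letting $N\to\infty$ we see that $x\notin\Omega$. So $Y=\Omega$, which is open in $X'$.

Conversely, let $\lambda\notin\sper$, and let $Y$ be a reversible set that is open in $X'$ and separates $1$. It is an attractor, with $\Omega=Y$, so $W-\lambda$ is right invertible. The set $X'\setminus Y$ is absorbing. Hence $m_n\to0$ uniformly on it, while $m_n\to\infty$ uniformly on $Y$ by \eqref{eq:growth}. So no probability measure $\eta$ on $X'$ satisfies $\int m_n\,d\eta=1$ for all $n$. By part (iii), $W-\lambda$ is left invertible.
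\end{proof}

\begin{thm}\label{thm:annuli}
Assume \textup{(A1)} and \textup{(A2)}, and let $a\in A$. There is a partition $X'=X_0\sqcup\bigsqcup_{I\in\mathcal I}X_I$ into compact sets, with each $X_I$ nonempty and reversible, such that
\[
\sigma(aT)=\sper\cup D_0\cup\bigcup_{I\in\mathcal I}\{z\in\C:\ r_I^-\leq|z|\leq r_I^+\}.
\]
Here $D_0=\{|z|\leq r_0\}$ if $X_0\neq\emptyset$, and $D_0=\emptyset$ otherwise. The disk and the annuli are the connected components of their union. The radii are $r_0=\exp\max_{\mu\in\Erg(X_0)}\chi(\mu)$ and
\[
r_I^-=\min_{\mu\in\Erg(X_I)}\exp\int\ln(|a|\sqrt\varrho)\,d\mu,\qquad
r_I^+=\max_{\mu\in\Erg(X_I)}\exp\int\ln(|a|\sqrt\varrho)\,d\mu .
\]
\end{thm}

\begin{proof}
Let $G$ be the set of $t>0$ that are separated by a reversible set open in $X'$. That set is $Y_t$, by Proposition \ref{prop:sufficiency}, so it decreases as $t$ grows. The maximum of $\chi$ on $\Erg(X'\setminus Y_t)$ and the minimum on $\Erg(Y_t)$ are attained when these sets are nonempty. Hence $G$ is open and $Y_t$ is locally constant on $G$. For large $t$ we have $t\in G$ and $Y_t=\emptyset$.

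Put $r_0:=\inf G$. Let $\mathcal I$ be the set of components $I=[r_I^-,r_I^+]$ of $(r_0,\infty)\setminus G$. Points of $G$ approach each $I$ from both sides. With $s,t$ ranging over $G$, define
\[
X_0:=\bigcap_t(X'\setminus Y_t),\qquad X_I:=\bigcap_{s<r_I^-,\ t>r_I^+}(Y_s\setminus Y_t).
\]
These sets are compact and disjoint, and each $X_I$ is reversible. If $x\in X'\setminus X_0$, then $\sup\{s\in G:x\in Y_s\}$ lies in $(r_0,\infty)\setminus G$. So it lies in some $I$, and then $x\in X_I$. Thus we have a partition.

By compactness, $X_0=\emptyset$ if and only if $X'=Y_t$ for some $t\in G$. This is equivalent to $X'$ being reversible, since a reversible $X'$ separates all small $t$. In that case $r_0=0$. The formula for $\sigma(aT)$ now follows from Theorem \ref{thm:main}(i) and Corollary \ref{cor:zero}.

It remains to identify the radii. Fix $I$, and let $s<r_I^-$ and $t>r_I^+$ be in $G$. Every $\mu\in\Erg(Y_s\setminus Y_t)$ satisfies $s<e^{\chi(\mu)}<t$. Hence $e^\chi$ maps $\Erg(X_I)$ into $I$. Since $Y_t$ does not separate $r_I^+$, some $\mu\in\Erg(X'\setminus Y_t)$ has $e^{\chi(\mu)}\geq r_I^+$. This measure is carried by $Y_s$, because $Y_s$ separates $s$. Likewise, since $Y_s$ does not separate $r_I^-$, some $\mu\in\Erg(Y_s\setminus Y_t)$ has $e^{\chi(\mu)}\leq r_I^-$.

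Let $s\uparrow r_I^-$ and $t\downarrow r_I^+$, and pass to weak$^*$ cluster points. As $\chi$ is continuous on each $\Inv(Y_s)$, we obtain measures in $\Inv(X_I)$ with $e^\chi\geq r_I^+$ and with $e^\chi\leq r_I^-$. So $X_I\neq\emptyset$, and the formulas for $r_I^\pm$ follow from Proposition \ref{prop:variational}(i) and (iv).

Similarly, $e^\chi\leq r_0$ on $\Erg(X_0)$. If $r_0>0$, then $r_0\notin G$, so for each $t\in G$ some $\mu\in\Erg(X'\setminus Y_t)$ has $e^{\chi(\mu)}\geq r_0$. Let $t\downarrow r_0$ and use the upper semicontinuity of $\chi$.
\end{proof}

\begin{cor}\label{cor:disk}
Assume \textup{(A1)--(A3)} and that $\varphi$ is topologically free. Then $\sigma(aT)$ is a disk centred at $0$ for every $a\in A$ if and only if there is no nonempty clopen set $Y$ such that $\varrho>0$ on $Y$ and $\varphi$ maps $Y$ bijectively onto itself.
\end{cor}

\begin{proof}
If there is no such set, then $\mathcal I=\emptyset$ and $X_0=X$ for every $a$. If $Y$ is such a set and $a=\one_Y$, then $Y$ separates all small $t>0$, while $r(aT)>0$.
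\end{proof}

\begin{cor}\label{cor:ess}
Assume \textup{(A1)--(A3)} and $A\cap\K(H)=\{0\}$. For $\lambda\notin\sper$, the operator $aT-\lambda$ is left (right) invertible if and only if it is left (right) invertible modulo compact operators. In particular, $\sigma(aT)=\sigma_{\mathrm{ess}}(aT)\cup\sper$.
\end{cor}

\begin{proof}
Represent the Calkin algebra faithfully and unitally. The images of $A$ and $T$ satisfy (A1) and (A2) with the same $X$, $\varphi$ and $L$. A point that is regular for the images is regular for $aT$, by (A3). The converse follows from Lemma \ref{lem:regular}(iii), since \eqref{eq:covariance} passes to the quotient. So $R$, $P$, $\chi$ and the reversible sets are unchanged, and the sets $\sigma_x$ can only shrink. Now apply Theorem \ref{thm:main} and Corollary \ref{cor:zero}.
\end{proof}

\begin{ex}
Let $X$ be the Riemann sphere and $\varphi(z)=z^2+z/2$. Let $Lb(y)$ be the average of $b$ over the two preimages of $y$, counted with multiplicity. This transfer operator is faithful but not of finite type. By \cite[Theorem 5.5]{BK} it is implemented by an isometry $T$ satisfying (A1)--(A3). Since $X$ is connected, Corollary \ref{cor:disk} shows that $\sigma(aT)$ is always a disk.

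If $a(0)\neq0$, then $\{0\}$ is a reversible attractor, with $\Omega=\{|z|<\frac14\}$, and $e^{\chi(\delta_0)}=|a(0)|/\sqrt2$. All other ergodic measures are carried by $X\setminus\Omega$, and $D(\mu\|L^*\mu)\geq0$. So $aT-\lambda$ is right invertible, but not invertible, whenever $\max_{X\setminus\Omega}|a|<|\lambda|<|a(0)|/\sqrt2$.
\end{ex}

\subsection{Riesz projectors}

\begin{prop}\label{prop:riesz}
Suppose that $P=\emptyset$ and that $\sigma(W)$ misses the circle $|z|=t>0$. Put $Y:=Y_t$, $Z:=X\setminus Y$, $W_Z:=W\one_Z$ and $B:=\one_ZW\one_Y$. The Riesz projector for the part of $\sigma(W)$ inside the circle is
\[
Q=\one_Z-\sum_{n\geq0}W_Z^n\,B\,W_Y^{-n-1},
\]
where the inverse is taken on $\one_YH$. Its range is $\one_ZH$. It commutes with $A$ if and only if $M\one_Z$ vanishes on $Y$, and then $Q=\one_Z$.
\end{prop}

\begin{proof}
The set $Y$ is clopen, so $\one_Y\in A$ and $W=W_Y+B+W_Z$. By \eqref{eq:WY} and Proposition \ref{prop:variational}, $r(W_Z)<t$ and $r(W_Y^{-1})<1/t$. So the series converges, and its sum $\Theta$ satisfies $\Theta W_Y-W_Z\Theta=B$. It follows that $Q$ is an idempotent commuting with $W$. On its range $W$ acts as $W_Z$, and on its kernel $W$ is similar to $W_Y$. Hence $Q$ is the Riesz projector. It commutes with $\one_Y$ if and only if $\Theta=0$, that is, if and only if $B=0$. Finally, $B^*B=\one_YM\one_Z$.
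\end{proof}

In Example \ref{ex:intro} we have $B\neq0$, because $v_0$ has the preimage $u_1$ outside the path.

\subsection{Weighted shifts on directed trees}
Let $V$ be the vertex set of a directed tree with parent map $\Phi$. We allow a root, leaves and vertices of infinite degree. A weighted shift in the sense of \cite{JJS} is an operator $(Sh)(v)=w(v)h(\Phi(v))$ on $\ell^2(V)$. If there is a root $o$, we put $\Phi(o)=o$ and $w(o)=0$. A \emph{line} is a set $E=\{v_k:k\in\Z\}$ of distinct vertices with $\Phi(v_{k+1})=v_k$. For a line $E$ put
\[
i(E):=\lim_n\inf_k|w(v_{k+1})\cdots w(v_{k+n})|^{1/n},\qquad
s(E):=\lim_n\sup_{v\notin E}\|S^ne_v\|^{1/n},
\]
where $(e_v)$ is the standard basis, and $s(E):=0$ if $E=V$.

\begin{cor}
Let $S$ be a bounded weighted shift on a directed tree. At most one line $E$ satisfies $s(E)<i(E)$. If there is none, then $\sigma(S)=\{|z|\leq r(S)\}$. If there is one, then
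\[
\sigma(S)=\{|z|\leq s(E)\}\cup\{i(E)\leq|z|\leq r(S)\},
\]
where the disk is omitted when $E=V$.
\end{cor}

\begin{proof}
Take $A=\ell^\infty(V)$, $T=S$ and $a=1$. Then (A1) and (A2) hold, $X=\beta V$, and $\varphi$ extends $\Phi$. We have $\kappa=|w|^2$ on $V$. A nonempty open set contains a vertex, and the only possible periodic vertex is the root, which is not regular. So $P=\emptyset$.

A nonempty clopen reversible set is the closure of a set $E\subseteq V$ such that $\Phi$ maps $E$ bijectively onto itself and $\inf_E|w|>0$. Any two vertices have a common ancestor, so $E$ is a single line. Conversely, if $E$ is a line with $\inf_E|w|>0$, then $S^*$ is bounded below on $\ell^2(E)$. So $\overline E$ is reversible by Lemma \ref{lem:regular}(iii). Note that $i(E)>0$ implies $\inf_E|w|>0$, since $w$ is bounded.

By Proposition \ref{prop:variational}, such a set $\overline E$ separates $t$ if and only if $s(E)<t<i(E)$. The empty set separates $t$ if and only if $t>r(S)$. Separating sets are nested by \eqref{eq:Yt}, and no line properly contains another, so at most one line occurs. Now apply Theorem \ref{thm:main}(i) and Corollary \ref{cor:zero}.
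\end{proof}

For rooted trees, connectedness of the spectrum was observed by Chavan and Trivedi \cite{CT}. The bound of two components was stated in \cite[Example 7.14]{BK} for trees with finitely many branches. The further claim made there, that nonzero weights force a connected spectrum, fails by Example \ref{ex:intro}.

\end{document}
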